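\documentclass{article}

\usepackage{amsmath,amsfonts,latexsym,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Tbar}{\overline{\Teich(S)}}
\newcommand{\dwp}{d_{\rm WP}}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\def\eproof{$\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\bf \Large Strata separation for the Weil-Petersson completion via collars and Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bridgeman and Bromberg showed that two strata in the Weil-Petersson completion of Teichm\"uller space are at a universal distance $\delta_{1,1}$ if their nodes intersect once, and at distance at least $7.61138$ if they intersect more often. We give a short proof of this theorem. The equality holds because nearest point projection to a suitable stratum commutes with two Dehn twists. The inequality comes from a gradient bound for the total length of a multicurve, proved by applying Cauchy-Schwarz on collars. This bound also implies Bridgeman and Bromberg's estimate for $\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle$.
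\end{abstract}

\section{Strata separation}
Pinching a multicurve on a hyperbolic surface takes only a finite Weil-Petersson distance, and the limiting surfaces form a stratum of the completion of Teichm\"uller space. Intersecting multicurves cannot be pinched together, and one can ask how far apart their strata are. Bridgeman and Bromberg \cite{BB} identified the closest such pairs. The purpose of this paper is to give a simpler proof of their theorem.

Let $S$ be an oriented hyperbolic surface of finite type, and write $\Tbar$ for the Weil-Petersson completion of its Teichm\"uller space. A {\em multicurve} $\sigma$ is a set of disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves. Its length function is $\ell_\sigma=\sum_{\alpha\in\sigma}\ell_\alpha$, and its {\em stratum} $\cS_\sigma\subset\Tbar$ consists of the surfaces whose nodes are exactly the curves of $\sigma$. We write $i(\sigma,\tau)$ for the total geometric intersection number.

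Wolpert \cite{Wolpert:compl} showed that $\dwp(\cS_\sigma,\cS_\tau)$ is bounded away from zero when $i(\sigma,\tau)>0$. The optimal bound comes from the punctured torus $T$. Let $\delta_{1,1}$ be the distance in $\overline{\Teich(T)}$ between the strata of two curves that intersect once. All such pairs are equivalent under the mapping class group, so the choice does not matter.

\begin{theorem}[{Bridgeman-Bromberg, \cite[Theorem 1.2]{BB}}]\label{main}
Let $\sigma$ and $\tau$ be multicurves on $S$.
\begin{enumerate}
\item If $i(\sigma,\tau)=0$ then $\dwp(\cS_\sigma,\cS_\tau)=0$.
\item If $i(\sigma,\tau)=1$ then $\dwp(\cS_\sigma,\cS_\tau)=\delta_{1,1}$.
\item If $i(\sigma,\tau)>1$ then $\dwp(\cS_\sigma,\cS_\tau)\ge 7.61138$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{BB}, and we keep its outline. Part (2) is proved by projecting to a stratum, and part (3) by combining a gradient bound with the collar lemma at one point of a connecting path. The simplifications are the following.
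\begin{itemize}
\item In \cite{BB} the projection is controlled by Wolpert's theorem on Alexandrov tangent cones \cite{Wolpert:behavior}. We use only that it commutes with Dehn twists. The description of strata as fixed sets of twists goes back to Yamada \cite[Theorem 4]{Yamada}.
\item In \cite{BB} the gradient is bounded by estimating the infinite sum in Riera's formula \cite{Riera}. We use Cauchy's theorem and the Cauchy-Schwarz inequality.
\item Our gradient bound applies to the total length of a multicurve. Part (3) then needs no division into cases and no estimate for $\delta_{1,1}$. Its numerical constant is checked from eight values of an elementary function.
\end{itemize}
The results we quote for the proof are Gardiner's formula, the collar lemma and the basic $\operatorname{CAT}(0)$ geometry of $\Tbar$. All three also underlie \cite{BB}, the first through Riera's formula.

\subsubsection*{Gradient estimates}
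For $t\ge0$ define $\theta=\theta(t)\in(0,\pi/2]$ by $\cot\theta=\sinh(t/2)$, and let
$$m(t)=\int_{-\theta}^{\theta}\cos^2y\,dy=\theta+\sin\theta\cos\theta.$$
The function $m$ decreases from $m(0)=\pi/2$, and $m(t)\sim4e^{-t/2}$ as $t\to\infty$. We prove:

\begin{theorem}\label{grad}
Let $\sigma$ be a multicurve and let $c_\alpha$, $\alpha\in\sigma$, be real numbers. Then on $\Teich(S)$
$$\Big\|\sum_{\alpha\in\sigma}c_\alpha\nabla\ell_\alpha\Big\|^2\le\sum_{\alpha\in\sigma}c_\alpha^2\,\frac{\ell_\alpha}{m(\ell_\alpha)}.$$
In particular $\|\nabla\ell_\sigma\|^2\le\ell_\sigma/m(\ell_\sigma)$.
\end{theorem}

The mechanism is familiar from the study of short geodesics: $d\ell_\alpha$ reads off the constant Fourier coefficient of a quadratic differential on the collar of $\alpha$, and the Fourier modes are orthogonal there. See Wolpert \cite[Section 3]{Wolpert:curv}, Rupflin and Topping \cite{RT}, and Gro{\ss}e and Rupflin \cite[Section 2.1]{GR}. An inequality of the same type, for curves of length less than one and with a constant in place of $m$, appears in \cite[Appendix B.2]{ABCV}. Our observation is that this argument, done exactly on the full collar and for all lengths, is strong enough to give Theorem \ref{main}. It also gives the inner product estimate of \cite{BB} (see Corollary \ref{inner}).

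\subsubsection*{Notation}
Tangent vectors at $X\in\Teich(S)$ are harmonic Beltrami differentials $\mu=\bar\phi/\rho$, where $\phi$ is an integrable holomorphic quadratic differential and $\rho|dz|^2$ is the hyperbolic metric. The Weil-Petersson norm is $\|\mu\|^2=\int_X|\mu|^2dA$, which is the normalization of \cite{BB,Wolpert:behavior}. We will use the identities
\begin{equation}\label{ids}
\sin\theta=\sech(t/2),\qquad\cos\theta=\tanh(t/2),\qquad\theta'=-\tfrac12\sin\theta,\qquad m'=-\sin\theta\cos^2\theta.
\end{equation}

\section{Bounding the gradient on collars}

\subsubsection*{Gardiner's formula and the collar lemma}
Let $\alpha$ be a simple closed geodesic of length $\ell$ on $X$. We take as universal cover of $X$ the strip
$$\{z=x+iy:\ |y|<\pi/2\}\qquad\mbox{with metric}\qquad |dz|^2/\cos^2y,$$
normalized so that the real axis covers $\alpha$ with deck transformation $z\mapsto z+\ell$.

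\begin{theorem}[{Gardiner, \cite{Gardiner}}]
For a Beltrami differential $\mu$ on $X$, lifted to the strip,
$$d\ell_\alpha(\mu)=\frac2\pi\Re\int_{-\pi/2}^{\pi/2}\int_0^\ell\mu(x+iy)\,dx\,dy.$$
\end{theorem}
This is the usual pairing of $\mu$ with the Poincar\'e series of $\frac2\pi(d\zeta/\zeta)^2$ on the upper half plane (see \cite[Section 2.3]{Wolpert:behavior}), unfolded and written in the coordinate $z$ with $\zeta=ie^z$.

Define $r(t)$ by $\sinh r(t)\,\sinh(t/2)=1$. The {\em collar} $C_\alpha$ is the open $r(\ell)$-neighborhood of $\alpha$. The collar lemma \cite[Chapter 4]{Buser} says that $C_\alpha$ is an embedded annulus and that disjoint simple closed geodesics have disjoint collars. The distance from $x+iy$ to the real axis is $\sinh^{-1}|\tan y|$, so $C_\alpha$ is the quotient of $\{|y|<\theta(\ell)\}$ by $z\mapsto z+\ell$.

\medskip
{\bf Proof of Theorem \ref{grad}:}
Let $\mu$ be a harmonic Beltrami differential and fix $\alpha\in\sigma$. In the strip for $\alpha$ we have $\mu=\bar\phi\cos^2y$, where $\phi$ is holomorphic with period $\ell=\ell_\alpha(X)$. By Cauchy's theorem
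$$b=\int_0^\ell\phi(x+iy)\,dx$$
does not depend on $y$. As $\int_{-\pi/2}^{\pi/2}\cos^2y\,dy=\pi/2$, Gardiner's formula gives $d\ell_\alpha(\mu)=\Re b$. By Cauchy-Schwarz on each horizontal segment,
$$\int_{C_\alpha}|\mu|^2dA=\int_{-\theta(\ell)}^{\theta(\ell)}\cos^2y\int_0^\ell|\phi(x+iy)|^2\,dx\,dy\ \ge\ \frac{m(\ell)}{\ell}\,|b|^2\ \ge\ \frac{m(\ell)}{\ell}\,d\ell_\alpha(\mu)^2.$$
The collars are disjoint, so the left hand sides sum to at most $\|\mu\|^2$. Applying Cauchy-Schwarz again,
$$\Big(\sum_\alpha c_\alpha\,d\ell_\alpha(\mu)\Big)^2\le\Big(\sum_\alpha\frac{c_\alpha^2\ell_\alpha}{m(\ell_\alpha)}\Big)\Big(\sum_\alpha\frac{m(\ell_\alpha)}{\ell_\alpha}\,d\ell_\alpha(\mu)^2\Big)\le\Big(\sum_\alpha\frac{c_\alpha^2\ell_\alpha}{m(\ell_\alpha)}\Big)\|\mu\|^2.$$
This is the first claim. For the second, take every $c_\alpha=1$ and use $m(\ell_\alpha)\ge m(\ell_\sigma)$. \eproof

\subsubsection*{Inner products}
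The next corollary is \cite[Theorem 1.6]{BB}. It is not used in the proof of Theorem \ref{main}. For it we quote the fact, due to Riera \cite{Riera}, that simple curves which are equal or disjoint satisfy $\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle\ge\frac2\pi\ell_\alpha\delta^\alpha_\beta$, where $\delta^\alpha_\beta$ is the Kronecker delta.

\begin{corollary}\label{inner}
If the simple curves $\alpha,\beta$ are equal or disjoint then, wherever $\ell_\alpha\le\ell_\beta$,
$$0\le\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle-\frac2\pi\ell_\alpha\delta^\alpha_\beta\le\frac8{3\pi^2}\,\ell_\alpha\sinh(\ell_\alpha/2)\sinh^2(\ell_\beta/2).$$
\end{corollary}

{\bf Proof:}
Only the upper bound needs proof. We have $m=2\int_0^{\sin\theta}\sqrt{1-v^2}\,dv\ge\frac\pi2\sin\theta$, since the integrand is decreasing with mean $\pi/4$ on $[0,1]$. By (\ref{ids}),
$$\Big(\frac1m\Big)'\le\frac{4\cos^2\theta}{\pi^2\sin\theta}\le\frac4{\pi^2}\sinh^2(t/2)\cosh(t/2).$$
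Integrating gives $t/m(t)\le\frac2\pi t+E(t)$, where $E(t)=\frac8{3\pi^2}t\sinh^3(t/2)$. With Theorem \ref{grad} this settles the case $\alpha=\beta$.

If $\alpha\ne\beta$, expand the left hand side of Theorem \ref{grad} and subtract Riera's lower bounds for the two diagonal terms. This leaves
$$2c_\alpha c_\beta\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle\le c_\alpha^2E(\ell_\alpha)+c_\beta^2E(\ell_\beta)$$
for all $c_\alpha,c_\beta$, so $\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle\le\sqrt{E(\ell_\alpha)E(\ell_\beta)}$. We conclude using $\ell_\beta\sinh(\ell_\alpha/2)\le\ell_\alpha\sinh(\ell_\beta/2)$. \eproof

\section{Bounding the distance to a stratum}
To integrate the gradient bound we define
$$H(L)=\int_0^L\sqrt{\frac{m(t)}t}\,dt=2\int_0^{\sqrt L}g(u)\,du,\qquad\mbox{where}\quad g(u)=\sqrt{m(u^2)}.$$
The function $H$ is increasing, finite and continuous on $[0,\infty]$. Recall that length functions extend continuously to maps $\Tbar\to[0,\infty]$.

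\begin{lemma}\label{dist}
For every multicurve $\sigma$ and every $Z\in\Tbar$ we have $\dwp(Z,\cS_\sigma)\ge H(\ell_\sigma(Z))$.
\end{lemma}

{\bf Proof:}
By Theorem \ref{grad} the gradient of $H\circ\ell_\sigma$ has norm at most one. So this function is $1$-Lipschitz on $\Teich(S)$ and, by continuity, on $\Tbar$. It vanishes on $\cS_\sigma$. \eproof

We need one numerical estimate for $H$.

\begin{lemma}\label{number}
$H\big((4/3)^2\big)+H\big((28/15)^2\big)\ge7.6136$.
\end{lemma}

{\bf Proof:}
We first check that $g$ is concave on $[0,28/15]$. As $g$ is decreasing, it is enough to show that $(g')^2$ is increasing. With $t=u^2$, the identities (\ref{ids}) give
$$g'(u)^2=\frac{t\sin\theta\cos^3\theta}{1+2\theta/\sin2\theta}.$$
The denominator decreases as $t$ increases, since $\theta$ does. The logarithmic derivative of the numerator with respect to $t$ is
$$\frac1{2\cos\theta}\left(\frac{\tanh(t/2)}{t/2}+4\sech^2(t/2)-1\right).$$
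The expression in parentheses is decreasing, and at $t=(28/15)^2$ it is $0.5398\ldots+0.4619\ldots-1>0$. So the numerator is increasing on our interval and $g$ is concave.

The trapezoid rule therefore underestimates both integrals. We use step $4/15$, so that they take five and seven steps. The values $g_k=g(4k/15)$, rounded down, are
$$\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
g_k&1.253&1.253&1.252&1.245&1.213&1.131&0.992&0.816
\end{array}$$
and the sum in the lemma is at least
$$\frac4{15}\Big(2g_0+4(g_1+g_2+g_3+g_4)+3g_5+2g_6+g_7\Big)\ge\frac4{15}\cdot28.551=7.6136.$$
\eproof

\section{Projection onto strata and Dehn twists}
We use the following standard description of the completion.

\begin{theorem}[{\cite{Masur,DW,Wolpert:compl,Yamada:cat}}]\label{cat}
The space $\Tbar$ is a complete $\operatorname{CAT}(0)$ space on which the mapping class group acts isometrically by change of marking. For a multicurve $\nu$, the closure $\overline{\cS_\nu}$ is the union of the strata $\cS_{\nu'}$ with $\nu'\supseteq\nu$. It is convex, and removing the nodes $\nu$ identifies it isometrically with the product of the completed Teichm\"uller spaces of the components of $S\smallsetminus\nu$.
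\end{theorem}

In a complete $\operatorname{CAT}(0)$ space every point has a unique nearest point in a given non-empty closed convex set, and the resulting projection does not increase distances \cite[Proposition II.2.4]{BH}. By uniqueness, the projection commutes with every isometry that preserves the set.

Now let $\alpha,\beta$ be simple closed curves with $i(\alpha,\beta)=1$, and let $\nu$ be maximal among multicurves disjoint from both. A regular neighborhood of $\alpha\cup\beta$ is a one-holed torus, so $S\smallsetminus\nu$ consists of a punctured torus $T$ containing $\alpha\cup\beta$ and some number of thrice-punctured spheres. By Theorem \ref{cat}, $\overline{\cS_\nu}$ is an isometric copy of $\overline{\Teich(T)}$. In it the strata $\cS_{\nu\cup\alpha}$ and $\cS_{\nu\cup\beta}$ are single points $p_\alpha$ and $p_\beta$, with
\begin{equation}\label{delta}
\dwp(p_\alpha,p_\beta)=\delta_{1,1}.
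\end{equation}

\begin{prop}\label{proj}
Let $P\colon\Tbar\to\overline{\cS_\nu}$ be the nearest point projection. If $\alpha$ is a node of $X$ then $P(X)=p_\alpha$. If $\beta$ is a node of $Y$ then $P(Y)=p_\beta$.
\end{prop}

{\bf Proof:}
Let $D$ be the Dehn twist about $\alpha$. It fixes $X$, because twisting about a node does not change the marking. It preserves $\overline{\cS_\nu}$, because $\alpha$ is disjoint from $\nu$. Hence
$$D(P(X))=P(D(X))=P(X).$$
Identify $\overline{\cS_\nu}=\overline{\Teich(T)}$ with $\mathbb H^2\cup\mathbb Q\cup\{\infty\}$ in the usual way, with $p_\alpha=\infty$. Then $D$ acts by $z\mapsto z\pm1$, and its only fixed point is $p_\alpha$. The same argument applies to $\beta$. \eproof

\section{Distances between strata}
We can now prove the main theorem.

\medskip
{\bf Proof of Theorem \ref{main}:}
(1) Here $\sigma\cup\tau$ is a multicurve, and its stratum lies in both $\overline{\cS_\sigma}$ and $\overline{\cS_\tau}$.

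\medskip
(2) There are $\alpha\in\sigma$ and $\beta\in\tau$ with $i(\alpha,\beta)=1$, and no other pair of curves in $\sigma\cup\tau$ intersects. The remaining curves thus form a multicurve disjoint from $\alpha$ and $\beta$. Extend it to a maximal such multicurve $\nu$. Then $p_\alpha\in\overline{\cS_\sigma}$ and $p_\beta\in\overline{\cS_\tau}$, so $\dwp(\cS_\sigma,\cS_\tau)\le\delta_{1,1}$ by (\ref{delta}). Conversely, for $X\in\cS_\sigma$ and $Y\in\cS_\tau$, Proposition \ref{proj} gives
$$\dwp(X,Y)\ge\dwp(P(X),P(Y))=\dwp(p_\alpha,p_\beta)=\delta_{1,1}.$$

(3) On any surface in $\Teich(S)$ the collars of the curves of $\tau$ are disjoint and have radius at least $r(\ell_\tau)$. The geodesics of $\sigma$ cross one of these collars for each point of intersection with $\tau$. As $i(\sigma,\tau)\ge2$ we get
$$\ell_\sigma\ge4\,r(\ell_\tau).$$
By continuity this holds on $\Tbar$, with values in $[0,\infty]$. In particular $\ell_\tau=\infty$ on $\cS_\sigma$.

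Let $X\in\cS_\sigma$ and $Y\in\cS_\tau$. Along the geodesic from $X$ to $Y$ the function $\ell_\tau$ goes from $\infty$ to $0$, so there is a point $Z$ on it with $\ell_\tau(Z)=(4/3)^2$. At this point
$$\ell_\sigma(Z)\ge4\sinh^{-1}\left(\frac1{\sinh(8/9)}\right)=3.495\ldots>3.484\ldots=(28/15)^2.$$
By Lemmas \ref{dist} and \ref{number},
$$\dwp(X,Y)=\dwp(X,Z)+\dwp(Z,Y)\ge H(\ell_\sigma(Z))+H(\ell_\tau(Z))\ge7.6136>7.61138.$$
\eproof

\subsubsection*{The size of the gap}
To see that the distance in (2) is smaller than those in (3), one can use Wolpert's inequality $\dwp(X,\cS_\alpha)\le\sqrt{2\pi\ell_\alpha(X)}$ \cite[Section 4]{Wolpert:behavior}. The square punctured torus has two curves of length $2\sinh^{-1}(1)$ that intersect once. This gives the upper bound of \cite{BB},
$$\delta_{1,1}\le4\sqrt{\pi\sinh^{-1}(1)}<6.66.$$
So $\delta_{1,1}$ is the optimal separation constant, and it is attained exactly when $i(\sigma,\tau)=1$. The two diagonal curves of the same torus have length $2\cosh^{-1}(2)$ and intersect twice. Hence the best possible constant in (3) is at most $4\sqrt{\pi\cosh^{-1}(2)}<8.14$.

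\begin{thebibliography}{99}

\bibitem{ABCV} R. \'Alvarez-Garc\'ia, I. Basile, S. Chen and C. Vafa, {\em Scale-separated quasi-dS and the Swampland}, arXiv:2611.10116.

\bibitem{BB} M. Bridgeman and K. Bromberg, {\em Strata separation for the Weil-Petersson completion and gradient estimates for length functions}, arXiv:2003.13105.

\bibitem{BH} M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Buser} P. Buser, {\em Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{DW} G. Daskalopoulos and R. Wentworth, {\em Classification of Weil-Petersson isometries}, Amer. J. Math. {\bf 125} (2003).

\bibitem{Gardiner} F. Gardiner, {\em Schiffer's interior variation and quasiconformal mapping}, Duke Math. J. {\bf 42} (1975).

\bibitem{GR} N. Gro{\ss}e and M. Rupflin, {\em Holomorphic quadratic differentials dual to Fenchel-Nielsen coordinates}, arXiv:1806.04384.

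\bibitem{Masur} H. Masur, {\em Extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. {\bf 43} (1976).

\bibitem{Riera} G. Riera, {\em A formula for the Weil-Petersson product of quadratic differentials}, J. Anal. Math. {\bf 95} (2005).

\bibitem{RT} M. Rupflin and P. Topping, {\em Teichm\"uller harmonic map flow into nonpositively curved targets}, J. Differential Geom. {\bf 108} (2018).

\bibitem{Wolpert:compl} S. Wolpert, {\em Geometry of the Weil-Petersson completion of Teichm\"uller space}, Surveys in Differential Geometry VIII, International Press, 2003.

\bibitem{Wolpert:behavior} S. Wolpert, {\em Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. {\bf 79} (2008).

\bibitem{Wolpert:curv} S. Wolpert, {\em Geodesic-length functions and the Weil-Petersson curvature tensor}, J. Differential Geom. {\bf 91} (2012).

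\bibitem{Yamada} S. Yamada, {\em Weil-Petersson completion of Teichm\"uller spaces and mapping class group actions}, arXiv:math/0112001.

\bibitem{Yamada:cat} S. Yamada, {\em On the geometry of Weil-Petersson completion of Teichm\"uller spaces}, Math. Res. Lett. {\bf 11} (2004).

\end{thebibliography}
\end{document}
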